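\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\HS}{\mathcal{H}_S}
\newcommand{\Iw}{\mathcal{I}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{note}{Note}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Unramified $SL_2$-Extensions of Cyclotomic $\Zp$-Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $k$ be a number field, $p$ an odd prime, and $k_\infty$ the cyclotomic $\Zp$-extension of $k$.
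Fontaine and Mazur \cite[Conj. 5b]{FM} predict that an everywhere unramified Galois pro-$p$ extension of $k$ is finite if its Galois group is $p$-adic analytic.
Over $k_\infty$ this fails as soon as the Iwasawa $\lambda$-invariant is positive, since there is then an unramified $\Zp$-extension.
The analogy between $k_\infty$ and a curve over an algebraically closed field suggests that it should also fail for groups which are far from abelian.

\begin{question}
Given $p$, is there a number field $k$ such that $k_\infty$ has an everywhere unramified Galois pro-$p$ extension whose group is $p$-adic analytic with a nonzero semisimple Lie algebra? Can $k$ be a cyclotomic field?
\end{question}

In 2002, Wingberg \cite{Wi} considered CM fields $k\supset\mu_p$ with vanishing $\mu$-invariant, and showed that the $p$-class tower group of a high layer of $k_\infty/k$ cannot be both powerful and infinite.
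In 2008, Sharifi \cite{Sh} proved that the maximal unramified pro-$p$ extension of $\Q(\mu_{p^\infty})$ is abelian for $p<1000$.
In the positive direction, Ohtani \cite{Oh} studied deformations of Galois representations which are abelian on every decomposition group, and used them to construct non-solvable unramified extensions of $\Q(\mu_{p^\infty})$.
That construction and the later one of Blondeau \cite{Bl} require an eigenform with large image and a companion form (mod $p$).
Such forms are found by computation, and according to the account in \cite{Ray} the primes treated are $107$, $139$, $271$ and $379$.
In 2018, Ray \cite{Ray} took up the version of the question over $\Q(\mu_{p^\infty})$ in which tame ramification is allowed.
For irregular primes satisfying a class group condition, he realized open subgroups of $SL_2(\Zp)$ by extensions which are unramified above $p$ and tamely ramified above finitely many other primes.
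As far as we know, the everywhere unramified question has remained open, at least for all $p$ outside the short list above.

In this paper we answer the first question for every odd $p$, and the second for every $p\geq7$.
For $p\geq7$ we will find an $N$ such that $\Q(\mu_{Np^\infty})$ has an everywhere unramified pro-$p$ extension whose group is open in $SL_2(\Zp[\zeta])$, where $\zeta$ is a primitive $p$th root of unity.
For every odd $p$ we will also give explicit examples.
For instance, if $p\geq11$ and $q$ is any prime such that $p$ exactly divides $q+1$, then $\Q(\mu_{p^\infty},q^{1/p})$ has an everywhere unramified extension whose group is a Sylow pro-$p$ subgroup of $SL_2(\Zp[\zeta+\zeta^{-1}])$.

As in \cite{Oh}, \cite{Bl} and \cite{Ray}, the ramification at $p$ is removed by using a representation of $G_\Q$ which splits at $p$.
The difficulty lies at the auxiliary primes.
In Ramakrishna's lifting method \cite{Ram} their inertia acts unipotently, so if it acts nontrivially no finite base change will remove it.
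We lift instead to a ring containing $\zeta$, where a matrix of order $p$ can be congruent to the identity, and we make the auxiliary inertia finite.
With one prime $q\equiv-1\pmod p$ we show that every local lift at $q$ has a unique global extension which is split at the other bad primes.
With three primes $q\equiv1\pmod p$ we solve the local conditions to first order by prescribing linking numbers, and then show that the solution is nondegenerate.
The precise results are collected in Section \ref{mainsec}.

\section{The Character $\chi$ and Its Cohomology}
For each prime $v$ we fix decomposition and inertia groups $G_v\supset I_v$ in $G_\Q$.
If $S$ is a finite set of primes containing $p$, then $G_S$ is the Galois group of the maximal extension of $\Q$ unramified outside $S$ and $\infty$.
We write $\omega$ for the cyclotomic character (mod $p$).

All of our representations will lift $\chi\oplus1$, where $\chi:G_\Q\rightarrow\F^*$ is a character whose values generate the finite field $\F$ of characteristic $p$.
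Let $K$ be the field cut out by $\chi$, and let $T$ consist of $p$ and the primes which ramify in $K$.

\begin{definition}
The character $\chi$ is {\em admissible} if the following hold:\\
1) $\chi$ is odd, $\chi\neq\omega^{\pm1}$, and $\chi^{-1}\neq\chi^{p^j}$ for all $j\geq0$.\\
2) $\chi$ is nontrivial on $G_p$, and no prime of $T$ is congruent to $1$ (mod $p$).\\
3) There is no nonzero $G_\Q$-homomorphism from $Cl(K)$ to $\F(\chi)$ or $\F(\chi^{-1})$.
\end{definition}

To verify 3) we may replace $K$ by a larger abelian field of degree prime to $p$, since the norm is then surjective on $p$-class groups.
Throughout the paper we put
$$m=32,\ 16,\ 9\quad\text{for}\quad p=3,\ 5,\ 7,\qquad\qquad m=1\quad\text{for}\quad p\geq11.$$

\begin{theorem}\label{chi}
For every odd $p$ there is an admissible $\chi$ with $K\subset\Q(\mu_{mp})$.
We can take $\F=\Fp$ if $p\geq5$, and $\F=\F_9$ if $p=3$.
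\end{theorem}
\begin{proof}
For $p=3,5,7$ take an odd character of $(\Z/m\Z)^*$ of order $8,4,6$ respectively.
It is unramified at $p$, and no power of $p$ is congruent to $-1$ modulo its order.
The value $\chi(p)$ has order $8,4,3$ respectively.
Finally, $\Q(\mu_m)$ has class number one \cite[Thm. 11.1]{Wa} and degree prime to $p$.
So $\chi$ is admissible.

Now let $p\geq11$.
There are at least $(p-7)/4$ pairs $\{\omega^i,\omega^{-i}\}$ with $i$ odd, $\omega^{2i}\neq1$ and $\omega^i\neq\omega^{\pm1}$, and these characters satisfy 1) and 2).
If every pair violated 3), the relative class number of $\Q(\mu_p)$ would satisfy $h^-\geq p^{(p-7)/4}$.
We compare this with a classical upper bound (see \cite{Me}).
We have $h^-=2p\prod_{\psi}(-B_{1,\psi}/2)$, where $\psi$ runs over the odd Dirichlet characters mod $p$ \cite[Thm. 4.17]{Wa}.
By Parseval's identity,
$$\sum_{\psi}|B_{1,\psi}|^2=(p-1)\sum_{a=1}^{p-1}\left(\frac ap-\frac12\right)^2=\frac{(p-1)^2(p-2)}{12p}.$$
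The mean of the numbers $|B_{1,\psi}/2|^2$ is therefore less than $p/24$, and so $h^-\leq2p(p/24)^{(p-1)/4}$.
Together the two bounds give $24^{(p-1)/4}\leq2p^{5/2}$, which is false for all $p\geq11$.
\end{proof}

We fix such a $\chi$ from now on.
To compute its cohomology we use Tate's Euler characteristic formulas and Poitou--Tate duality \cite[Ch. VII, VIII]{NSW}.
Let $M$ be a finite $\F[G_S]$-module and $M^*=\Hom(M,\mu_p)$.
For any subspaces $L_v\subset H^1(G_v,M)$, $v\in S$, there is an exact sequence
\begin{multline}\label{PT}
H^1(G_S,M)\rightarrow\bigoplus_{v\in S}H^1(G_v,M)/L_v\rightarrow H^1_{L^\perp}(G_S,M^*)^\vee\\
\rightarrow H^2(G_S,M)\rightarrow\bigoplus_{v\in S}H^2(G_v,M)\rightarrow H^0(G_S,M^*)^\vee\rightarrow0.
\end{multline}
Here $H^1_{L^\perp}$ consists of the classes which annihilate every $L_v$ under local duality.
The infinite place does not appear because $p$ is odd.

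\begin{theorem}\label{coh}
Let $M$ be $\F(\chi)$ or $\F(\chi^{-1})$, let $Q$ be a finite set of primes disjoint from $T$, and let $S=T\cup Q$.\\
1) The following map is bijective:
$$H^1(G_S,M)\rightarrow\bigoplus_{v\in T}H^1(G_v,M)\oplus\bigoplus_{q\in Q}H^1(G_q,M)/H^1_{ur}(G_q,M).$$
2) The map $H^2(G_S,M)\rightarrow\bigoplus_{v\in S}H^2(G_v,M)$ is injective. The same holds for the trivial module $\F$.\\
3) The map $H^1(G_S,M^*)\rightarrow\bigoplus_{q\in Q}H^1(G_q,M^*)/H^1_{ur}(G_q,M^*)$ is surjective.
\end{theorem}
\begin{proof}
First take $Q$ to be empty, and consider the maps
$$\mathrm{loc}^i:H^i(G_T,M)\rightarrow\bigoplus_{v\in T}H^i(G_v,M).$$
A class in the kernel of $\mathrm{loc}^1$ restricts to an everywhere unramified equivariant homomorphism $G_K\rightarrow M$, which is zero by admissibility.
Since $[K:\Q]$ is prime to $p$, this shows that $\mathrm{loc}^1$ is injective.
Since $\chi\neq\omega^{\pm1}$ we have $H^0(G_T,M^*)=0$, so $\mathrm{loc}^2$ is surjective.

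As $\chi$ is odd, the global Euler characteristic formula gives
$$\dim H^1(G_T,M)-\dim H^2(G_T,M)=1.$$
As $\chi$ is nontrivial on $G_v$ for each $v\in T$, the corresponding local difference is $1$ for $v=p$ and $0$ for the other $v\in T$.
Subtracting, we find that $\dim\mathrm{coker}(\mathrm{loc}^1)+\dim\ker(\mathrm{loc}^2)=0$.
So both maps are bijective, and (\ref{PT}) with all $L_v=0$ gives $H^1(G_T,M^*)=0$.

For general $Q$, take $L_v=0$ for $v\in T$ and $L_q=H^1_{ur}$ for $q\in Q$.
The kernel of the map in 1) is $\ker(\mathrm{loc}^1)=0$, and $H^1_{L^\perp}(G_S,M^*)=H^1(G_T,M^*)=0$.
Hence (\ref{PT}) gives 1), and 2) for $M$.
The same sequence for $M^*$ and the subspaces $L_v^\perp$ gives 3).
Finally, the kernel in 2) for the module $\Fp$ is dual to the group of $S$-units of $\Q$, modulo $p$th powers, which are local $p$th powers at all $v\in S$.
This group is trivial, as one sees by taking valuations.
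\end{proof}

\section{$\rhobar$ and Its Split Lifts}
Let $W$ be the ring of Witt vectors of $\F$, let $\zeta$ be a primitive $p$th root of unity, and let $R=W[\zeta]$.
As uniformizer we take $\pi=(\zeta-\zeta^{-1})/2$, so that $\zeta\equiv1+\pi\pmod{\pi^2}$, and we put $R_n=R/\pi^n$.
Let $\rhobar=\diag(\chi,1)$, and let $\g$ be the space of trace zero matrices over $\F$ with the adjoint action of $\rhobar$.
The basis
$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad V=\begin{pmatrix}0&0\\1&0\end{pmatrix}$$
identifies $\g$ with $\F\oplus\F(\chi)\oplus\F(\chi^{-1})$.

For $G=G_S$ or $G_v$, a {\em lift} will mean a continuous homomorphism from $G$ to $GL_2(R_n)$ or $GL_2(R)$ which reduces to $\rhobar$ and whose determinant is the Teichm\"uller lift $\tilde\chi$.
We recall the standard facts from \cite{Ma}.
The obstruction to lifting from $R_n$ to $R_{n+1}$ lies in $H^2(G,\g)$ and is compatible with restriction.
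If $\rho'$ is one such lift, the others are the $(1+\pi^nh)\rho'$ for cocycles $h\in Z^1(G,\g)$.
Coboundaries act as conjugation by matrices congruent to $1$ (mod $\pi^n$).

For $v\in T$, call a lift of $\rhobar|_{G_v}$ to $R_n$ {\em split} if it can be diagonalized by a matrix congruent to $1$ (mod $\pi$).
A lift to $R$ is split if all of its reductions are, and its image is then abelian.
Let $L_v=H^1(G_v,\F H)\subset H^1(G_v,\g)$.

\begin{lemma}\label{split}
Let $v\in T$ and let $r$ be a split lift to $R_n$.
Then $r$ has a split lift $r'$ to $R_{n+1}$, and $(1+\pi^nh)r'$ is split if and only if $[h]\in L_v$.
\end{lemma}
\begin{proof}
Write $r=g\diag(\tilde\chi\eta,\eta^{-1})g^{-1}$, with $g$ and the character $\eta$ congruent to $1$ (mod $\pi$).
Since $\mu_p\not\subset\Q_v$, the maximal abelian pro-$p$ quotient of $G_v$ is a free $\Zp$-module.
So we can lift both $\eta$ and $g$, which gives $r'$.

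For the second assertion we may assume that $r'$ is diagonal, because $g$ commutes with $1+\pi^nh$.
If $[h]\in L_v$, then $(1+\pi^nh)r'$ is clearly split.
Conversely, choose $\sigma\in G_v$ with $\chi(\sigma)\neq1$.
The two summands of a split lift are the eigenspaces of $\sigma$, so they are determined by the lift.
Thus if $(1+\pi^nh)r'$ is split, its summands agree with the coordinate axes (mod $\pi^n$).
It is then diagonalized by some $1+\pi^nZ$ with $Z\in\g$, which says that $h$ is cohomologous to a diagonal cocycle.
\end{proof}

By Theorem \ref{coh}, the map $H^1(G_S,\g)\rightarrow\bigoplus_{v\in T}H^1(G_v,\g)/L_v$ is surjective.
We denote its kernel by $\HS$.
It consists of the classes whose $U$ and $V$ components are trivial at every $v\in T$.
The next theorem will let us concentrate on the auxiliary primes.

\begin{theorem}\label{step}
Let $S=T\cup Q$, and let $\rho_n:G_S\rightarrow GL_2(R_n)$ be a lift which is split at all $v\in T$.
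Suppose that $\rho_n|_{G_q}$ lifts to $R_{n+1}$ for each $q\in Q$.
Then $\rho_n$ has a lift $\rho'$ to $R_{n+1}$ which is split at all $v\in T$.
The other such lifts are exactly the $(1+\pi^nh)\rho'$ with $[h]\in\HS$.
\end{theorem}
\begin{proof}
The obstruction is locally trivial at every prime of $S$, so it vanishes by Theorem \ref{coh}.
At each $v\in T$, a given global lift differs from a split one by a cocycle $h_v$.
We twist by a global cocycle whose class is congruent to $-[h_v]$ modulo $L_v$ for all $v\in T$.
Both assertions then follow from Lemma \ref{split}.
\end{proof}

\section{Lifting with One Prime $q\equiv-1\pmod p$}\label{onesec}
In this section $q$ is a prime with
\begin{equation}\label{qcond}
q\equiv-1\pmod{mp},\qquad q\not\equiv-1\pmod{p^2},
\end{equation}
and $S=T\cup\{q\}$.
Since $\chi$ is odd, its restriction to $G_q$ is the unramified quadratic character.

\begin{theorem}\label{one}
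Every lift $r:G_q\rightarrow GL_2(R)$ is the restriction of a unique lift $\rho:G_S\rightarrow GL_2(R)$ which is split at all $v\in T$.
\end{theorem}
\begin{proof}
We first show that $\HS\rightarrow H^1(G_q,\g)$ is bijective.
On the $U$ and $V$ components this is Theorem \ref{coh}, since Frobenius acts there by $-1$ and so $H^1_{ur}=0$.
No prime of $S$ is congruent to $1$ (mod $p$).
Hence $H^1(G_S,\F)$ is the line coming from the first layer of the cyclotomic $\Zp$-extension of $\Q$, and $H^1(G_q,\F)$ is the line of unramified characters.
The first maps onto the second because $q^{p-1}\not\equiv1\pmod{p^2}$.

Next, $H^0(G_S,\g)=\F H=H^0(G_q,\g)$, so restriction is also bijective on coboundaries.
Therefore each element of $Z^1(G_q,\g)$ is the restriction of exactly one cocycle with class in $\HS$.
Now suppose that $\rho_n$ is split at $T$ and restricts to $r$ (mod $\pi^n$).
By Theorem \ref{step} it has exactly one lift which is split at $T$ and restricts to $r$ (mod $\pi^{n+1}$).
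The theorem follows by induction from $\rho_1=\rhobar$.
\end{proof}

We apply this to a local representation with finite image.
The extension $\Q_q(\mu_p,q^{1/p})/\Q_q$ is dihedral of order $2p$.
Let $\tau$ generate its inertia group, which has order $p$, and let $\phi$ be a reflection.
Put $\kappa=(\zeta+\zeta^{-1})/2$ and define
$$r(\phi)=w=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad r(\tau)=\begin{pmatrix}\kappa&\pi\\ \pi&\kappa\end{pmatrix}.$$
The matrix $r(\tau)$ has eigenvalues $\zeta^{\pm1}$ and is inverted by conjugation by $w$.
So $r$ is a lift of $\rhobar|_{G_q}$.
We write $\rho^-$ for its global extension.

Let $\iota$ be the automorphism of $R$ over $W$ which inverts $\zeta$, so that $\iota(\pi)=-\pi$.
Then $w\,\iota(r)w^{-1}=r$, and the uniqueness in Theorem \ref{one} gives $w\,\iota(\rho^-)w^{-1}=\rho^-$.
Hence $\rho^-(G_K)$ is contained in
$$\Iw=\{g\in SL_2(R)\ :\ g\equiv1\ (\mathrm{mod}\ \pi),\ \ w\,\iota(g)w^{-1}=g\}.$$
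The ring $\mathcal{O}=W[\zeta+\zeta^{-1}]$ has uniformizer $\pi^2$, and $R=\mathcal{O}\oplus\pi\mathcal{O}$.
So $\Iw$ consists of the matrices of determinant $1$ with diagonal entries in $1+\pi^2\mathcal{O}$ and other entries in $\pi\mathcal{O}$.
Conjugation by $\diag(1,\pi)$ identifies it with the group of matrices in $SL_2(\mathcal{O})$ which are upper triangular and unipotent (mod $\pi^2$).
This is a Sylow pro-$p$ subgroup of $SL_2(\mathcal{O})$.

\begin{note}
Lang and Wake \cite{LW} use residually reducible cusp forms of level $q^2$, with $q\equiv-1\pmod p$, to construct an unramified extension of $\Q(q^{1/p})$ of degree $p$.
The device of absorbing the inertia at $q$ into this field appears in their work.
\end{note}

\section{Lifting with Three Primes $q\equiv1\pmod p$}
The ramification of $\rho^-$ at $q$ cannot be absorbed by an abelian extension of $\Q$.
To work over a cyclotomic field we need a lift which is abelian at the auxiliary primes as well.
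In this section we assume $p\geq7$, so that $\F=\Fp$ and $R=\Zp[\zeta]$.

Adapting the terminology of \cite{HR}, call a prime $q\notin T$ {\em trivial} if it splits completely in $K(\mu_p)$.
For such a prime fix a Frobenius element $\phi_q\in G_q$ and an element $\tau_q\in I_q$ which generates tame inertia.
The group $G_q$ acts trivially on $\g$, and evaluation at $\tau_q$ and $\phi_q$ identifies $H^1(G_q,\g)=\Hom(G_q,\g)$ with $\g\oplus\g$.

Let $t_0:G_\Q\rightarrow\Fp$ be a nonzero homomorphism unramified outside $p$.
For a trivial prime $q$, let $t_q:G_\Q\rightarrow\Fp$ be the homomorphism unramified outside $q$ with $t_q(\tau_q)=1$.
By Theorem \ref{coh} there are unique classes
$$b_q\in H^1(G_{T\cup\{q\}},\Fp(\chi)),\qquad c_q\in H^1(G_{T\cup\{q\}},\Fp(\chi^{-1}))$$
which are trivial at all $v\in T$ and take the value $1$ on $\tau_q$.
Given distinct trivial primes $q_1,q_2,q_3$, we abbreviate the subscript $q_i$ to $i$ and define {\em linking numbers}
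$$t_{ji}=t_i(\phi_j),\qquad b_{ji}=b_i(\phi_j),\qquad c_{ji}=c_i(\phi_j).$$
Here $1\leq i,j\leq3$, and we also allow $i=0$ in $t_{ji}$.
The $t_{ji}$ are essentially the classical linking numbers, which Labute \cite{La} uses to rule out representations of tame Galois groups.
We have no control over the numbers with $i=j$, but we can decide which of the others vanish.

\begin{theorem}\label{link}
Outside any given finite set there are trivial primes $q_1,q_2,q_3$ whose linking matrices have the form
$$\mathbf{t}=\begin{pmatrix}\bullet&*&*&*\\0&\bullet&*&*\\0&0&\bullet&*\end{pmatrix},\qquad
\mathbf{b}=\begin{pmatrix}*&\bullet&\bullet\\ \bullet&*&0\\ \bullet&0&*\end{pmatrix},\qquad
\mathbf{c}=\begin{pmatrix}*&*&*\\0&*&*\\0&0&*\end{pmatrix},$$
where $\bullet$ denotes a nonzero entry and $*$ an unspecified one.
\end{theorem}
\begin{proof}
For each trivial prime $q$, Theorem \ref{coh} provides a class $b_q^*$ in $H^1(G_{T\cup\{q\}},\Fp(\chi^{-1}\omega))$ which is ramified at $q$.
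Let $q'$ be another trivial prime.
The local invariants of $b_{q'}\cup b_q^*$ sum to zero, and they vanish away from $q$ and $q'$.
At each of these two primes one factor is ramified and the other is unramified, so the invariant is zero exactly when the unramified factor is locally zero.
Therefore
\begin{equation}\label{rec}
b_{q'}(\phi_q)=0\quad\Longleftrightarrow\quad b_q^*(\phi_{q'})=0.
\end{equation}

Suppose that the $q_i$ with $i<j$ have been chosen, and consider the classes $t_0$ and $t_i,b_i,c_i,b_i^*$ for $1\leq i<j$.
Those with the same coefficient module are linearly independent, as their ramification shows.
The characters $1,\chi,\chi^{-1},\chi^{-1}\omega$ are distinct, and $[K(\mu_p):\Q]$ is prime to $p$.
So the classes restrict to linearly independent homomorphisms $G_{K(\mu_p)}\rightarrow\Fp$.
Conjugation by $G_\Q$ multiplies each of these by a nonzero scalar.
By the Chebotarev density theorem, there are infinitely many trivial primes $q_j$ such that exactly a prescribed subset of them vanish at $\phi_j$.
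In view of (\ref{rec}), this prescribes which of $t_{j0},t_{ji},b_{ji},c_{ji},b_{ij}$ vanish for $i<j$.
\end{proof}

Fix such primes and let $S=T\cup\{q_1,q_2,q_3\}$.
By Theorem \ref{coh} and the Kronecker--Weber theorem, $\HS$ has dimension $10$ and consists of the classes
$$h=\sum_{i=0}^3x_it_iH+\sum_{i=1}^3\beta_ib_iU+\sum_{i=1}^3\gamma_ic_iV.$$
In terms of the coordinates $(x,\beta,\gamma)$ we have
\begin{align*}
h(\tau_j)&=x_jH+\beta_jU+\gamma_jV,\\
h(\phi_j)&=(\mathbf{t}x)_jH+(\mathbf{b}\beta)_jU+(\mathbf{c}\gamma)_jV.
\end{align*}
The next theorem finds the first order term of our lift, and shows that it is nondegenerate whatever the unspecified linking numbers may be.

\begin{theorem}\label{first}
There exist $f\in\HS$ and $y_1,y_2,y_3\in\Fp$ with the following properties, where $X_j=f(\tau_j)$:\\
1) $X_j$ has eigenvalues $\pm e_j$ with $e_j\in\Fp^*$, and $f(\phi_j)=y_jX_j$.\\
2) The $U$ and $V$ coordinates of $X_1$ and the $H$ coordinate of $X_3$ are nonzero.\\
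3) The map $\HS\rightarrow\bigoplus_{j=1}^3H^1(G_{q_j},\g)/N_j$ is surjective, where
$$N_j=\{h\ :\ h(\tau_j)\in[\g,X_j],\ \ h(\phi_j)-y_jh(\tau_j)\in\Fp X_j\}.$$
\end{theorem}
\begin{proof}
Put $y_1=c_{11}$, and write $z_j=b_{jj}-y_j$.
We first choose $y_2$ and $y_3$ so that
\begin{equation}\label{ychoice}
y_2\notin\{b_{22},c_{22}\},\qquad y_3\notin\{b_{33},c_{33},t_{33}\},\qquad
\frac{b_{12}b_{21}}{z_2}+\frac{b_{13}b_{31}}{z_3}=z_1.
\end{equation}
To do this, discard the three forbidden values of $y_3$, and the value (if any) for which $b_{13}b_{31}/z_3=z_1$.
At least $p-4\geq3$ values remain.
For each of them the equation determines a nonzero $z_2$, and different values give different $z_2$.
So at most one of them leads to $y_2=c_{22}$.

Let $\mathbf{y}=\diag(y_1,y_2,y_3)$.
By (\ref{ychoice}), the vectors
$$\beta=(1,\,-b_{21}/z_2,\,-b_{31}/z_3),\qquad\beta^*=(1,\,-b_{12}/z_2,\,-b_{13}/z_3)$$
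are right and left null vectors of $\mathbf{b}-\mathbf{y}$, and all of their entries are nonzero.
Next put $x_3=1$, and solve the equations $(\mathbf{t}x)_j=y_jx_j$ for $j=3,2,1$ in turn.
They determine $x_2$, $x_1$ and $x_0$, and we have $x_2=(y_3-t_{33})/t_{32}\neq0$.
Finally, choose $e_1\in\Fp^*$ with $e_1^2\neq x_1^2$ and put $\gamma=(e_1^2-x_1^2,\,0,\,0)$, so that $\mathbf{c}\gamma=\mathbf{y}\gamma$.
The class $f$ with coordinates $(x,\beta,\gamma)$ satisfies 1) and 2), with $e_2=x_2$ and $e_3=1$.

The space $[\g,X_j]$ is the orthogonal complement of $X_j$ for the trace form.
So $N_j$ has dimension $3$, and the target of the map in 3) has dimension $9$.
It is therefore enough to show that a class $(x',\beta',\gamma')$ in the kernel is zero if $\gamma_1'=0$.
To lie in the kernel means that for some $s_1,s_2,s_3\in\Fp$ and all $j$,
\begin{align*}
2x_jx_j'+\beta_j\gamma_j'+\gamma_j\beta_j'&=0,\tag{$A_j$}\\
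(\mathbf{t}x')_j-y_jx_j'&=s_jx_j,\tag{$T_j$}\\
(\mathbf{b}\beta')_j-y_j\beta_j'&=s_j\beta_j,\tag{$B_j$}\\
(\mathbf{c}\gamma')_j-y_j\gamma_j'&=s_j\gamma_j.\tag{$C_j$}
\end{align*}
Since $y_3\neq c_{33}$ and $y_2\neq c_{22}$, equations $(C_3)$ and $(C_2)$ give $\gamma_3'=\gamma_2'=0$.
Then $(C_1)$ gives $s_1=0$.
Equations $(A_2)$ and $(A_3)$ give $x_2'=x_3'=0$, and then $(T_3)$ gives $s_3=0$.
Multiplying the system $(B)$ on the left by $\beta^*$, we now get $s_2\beta_2^*\beta_2=0$, so $s_2=0$.
Hence $(T_2)$ gives $x_1'=0$, and $(T_1)$ gives $x_0'=0$.
Lastly $(A_1)$ gives $\beta_1'=0$, and $(B_2)$ and $(B_3)$ give $\beta_2'=\beta_3'=0$.
\end{proof}

To pass from $f$ to a representation over $R$ we use an idea of Hamblen and Ramakrishna \cite{HR}.
At a trivial prime, conjugation by a matrix congruent to $1$ (mod $\pi^{n-1}$) changes a lift only at level $\pi^n$, and it can do so by a nontrivial cohomology class.

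\begin{theorem}\label{three}
There is a lift $\rho^+:G_S\rightarrow GL_2(R)$, congruent to $(1+\pi f)\diag(\tilde\chi,1)$ modulo $\pi^2$, such that $\rho^+(G_v)$ is abelian for every prime $v$.
Here $f$ denotes a cocycle in the class given by Theorem \ref{first}.
\end{theorem}
\begin{proof}
Since $q_j\equiv1\pmod p$, any $g\in GL_2(R)$ and $\alpha\in1+\pi R$ define a tame abelian representation of $G_{q_j}$ by
$$\tau_j\mapsto g\diag(\zeta^{e_j},\zeta^{-e_j})g^{-1},\qquad\phi_j\mapsto g\diag(\alpha,\alpha^{-1})g^{-1}.$$
Call a lift to $R_n$ {\em good} at $q_j$ if its restriction to $G_{q_j}$ is the reduction of one of these.
The lift $\rho_2=(1+\pi f)\diag(\tilde\chi,1)$ is split at $T$ because $f\in\HS$.
It is also good at each $q_j$: take $\alpha=1+y_je_j\pi$, and take $g$ with $g\diag(e_j,-e_j)g^{-1}\equiv X_j\pmod\pi$.

Let $n\geq2$, and let $r$ be a good lift of $\rho_2|_{G_{q_j}}$ to $R_{n+1}$.
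We claim that $(1+\pi^nh)r$ is good for every $h\in N_j$.
Since $r\equiv1+\pi f\pmod{\pi^2}$, for any matrix $Z$ over $R$ we have
$$(1+\pi^{n-1}Z)\,r\,(1+\pi^{n-1}Z)^{-1}\equiv(1+\pi^n[Z,f])\,r\pmod{\pi^{n+1}}.$$
This accounts for the $h$ with $h(\tau_j)=[Z,X_j]$ and $h(\phi_j)=y_j[Z,X_j]$.
Multiplying $\alpha$ by $1+se_j\pi^n$ accounts for the $h$ with $h(\tau_j)=0$ and $h(\phi_j)=sX_j$.
Every element of $N_j$ is a sum of two such homomorphisms, which proves the claim.

Now suppose that $\rho_n$ lifts $\rho_2$, is split at $T$, and is good at each $q_j$.
By definition its restriction to $G_{q_j}$ has a good lift $r_j$ to $R_{n+1}$.
Let $\rho'$ be as in Theorem \ref{step}, and write $\rho'|_{G_{q_j}}=(1+\pi^nh_j)r_j$.
By Theorem \ref{first} there is a cocycle $h$ with class in $\HS$ such that $h|_{G_{q_j}}+h_j\in N_j$ for all $j$.
Then $\rho_{n+1}=(1+\pi^nh)\rho'$ lifts $\rho_n$, is split at $T$, and is good at each $q_j$.
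The limit $\rho^+$ of the $\rho_n$ is abelian on $G_v$ for all $v\in S$, and it is unramified at the other primes.
\end{proof}

\section{Computing the Images of $\rho^+$ and $\rho^-$}
Let $\Gamma_n$ be the kernel of $SL_2(R)\rightarrow SL_2(R_n)$.
We will find the images by the method of Greenberg \cite{Gr}, which is to decompose the Frattini quotient under the action of $\Gal(K/\Q)$.

\begin{lemma}\label{frattini}
Let $P$ be $\Gamma_1$ or $\Iw$.
The closed commutator subgroup of $P$ is $P\cap\Gamma_2$.
In particular, a closed subgroup of $P$ which maps onto $P/(P\cap\Gamma_2)$ is equal to $P$.
\end{lemma}
\begin{proof}
The map $1+\pi^nX\mapsto X$ identifies $\Gamma_n/\Gamma_{n+1}$ with $\g$, and it takes commutators to Lie brackets.
Let $P_n\subset\g$ be the image of $P\cap\Gamma_n$.
For $P=\Gamma_1$ we have $P_n=\g$.
For $P=\Iw$, the description of the entries in Section \ref{onesec} shows that $P_n$ is $\F U\oplus\F V$ for odd $n$ and $\F H$ for even $n$.
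Since $p$ is odd, in both cases $[P_1,P_n]=P_{n+1}$ for all $n$.
The first assertion follows by successive approximation.
The second holds because the Frattini subgroup of a pro-$p$ group contains its commutators.
\end{proof}

\begin{theorem}\label{image}
1) If $E\supset K$ is abelian over $\Q$, then $\Gamma_2\subset\rho^+(G_E)\subset\Gamma_1$.\\
2) If $E=\Q(\mu_{mp^\infty},q^{1/p})$, then $\rho^-(G_E)=\Iw$.
\end{theorem}
\begin{proof}
The image of $\rho^+(G_K)$ in $\Gamma_1/\Gamma_2=\g$ is a $G_\Q$-submodule containing $X_1$ and $X_3$.
The three summands of $\g$ are simple and pairwise non-isomorphic, and by Theorem \ref{first} this submodule projects nontrivially to each.
So it is all of $\g$, and $\rho^+(G_K)=\Gamma_1$ by Lemma \ref{frattini}.
Since $G_E$ contains the commutators of $G_K$, the same lemma gives 1).

The image of $\rho^-(G_K)$ in $\Iw/(\Iw\cap\Gamma_2)=\F(\chi)\oplus\F(\chi^{-1})$ is an $\Fp[G_\Q]$-submodule.
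It contains $U+V$, the image of $\tau$.
The two summands are simple because the values of $\chi$ generate $\F$, and they are non-isomorphic because $\chi^{-1}\neq\chi^{p^j}$.
So $G_K$ maps onto their sum.
The quotient of this sum by the image of $G_E$ is then a $G_\Q$-equivariant quotient of $\Gal(E/K)$.
By Kummer theory its composition factors are among $\Fp$ and $\Fp(\omega)$.
Neither of these is isomorphic to $\F(\chi^{\pm1})$, so the quotient is zero.
Now 2) follows from Lemma \ref{frattini}.
\end{proof}

\section{The Main Theorem}\label{mainsec}

\begin{theorem}
Let $p$ be an odd prime and $\zeta$ a primitive $p$th root of unity.
Let $m=32,16,9$ for $p=3,5,7$, and let $m=1$ for $p\geq11$.\\
1) Suppose $p\geq7$.
Outside any given finite set there are primes $q_1,q_2,q_3$ such that, with $N=mq_1q_2q_3$, the field $\Q(\mu_{Np^\infty})$ has an everywhere unramified Galois extension whose group is an open pro-$p$ subgroup of $SL_2(\Zp[\zeta])$.\\
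2) Let $q$ be any prime with $q\equiv-1\pmod{mp}$ and $q\not\equiv-1\pmod{p^2}$.
Then $\Q(\mu_{mp^\infty},q^{1/p})$ has an everywhere unramified Galois extension whose group is a Sylow pro-$p$ subgroup of $SL_2(\mathcal{O})$.
Here $\mathcal{O}=\Zp[\zeta+\zeta^{-1}]$ for $p\geq5$, and $\mathcal{O}=\Z_3[\sqrt{-1}]$ for $p=3$.
\end{theorem}
\begin{proof}
Let $E$ be the field in the statement, and take $\chi$ as in Theorem \ref{chi}, so that $K\subset E$.
Let $\rho=\rho^+$ in case 1) and $\rho=\rho^-$ in case 2).
By Theorem \ref{image}, the extension of $E$ cut out by $\rho$ has the required Galois group.
Since $E$ is totally complex and Galois over $\Q$, it remains to show that $\rho(I_v\cap G_E)=1$ for each $v\in S$.

At the prime $q$ of case 2), $\rho|_{G_q}$ factors through $\Gal(\Q_q(\mu_p,q^{1/p})/\Q_q)$.
So it is trivial on all of $G_q\cap G_E$.

At every other $v\in S$, in either case, the group $\rho(G_v)$ is abelian.
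By the local Kronecker--Weber theorem, $\rho|_{I_v}$ then factors through the cyclotomic character $I_v\rightarrow\Z_v^*$.
For $v=p$ this character is trivial on $I_p\cap G_E$, because $\mu_{p^\infty}\subset E$.
For $v\neq p$ the image of $I_v\cap G_E$ in $\Z_v^*$ has order prime to $p$.
Indeed, either $v\in T$ and $p\nmid v-1$, or $v=q_j$ and $\mu_v\subset E$.
But $\rho(G_E)$ is a pro-$p$ group, so again $\rho(I_v\cap G_E)=1$.
\end{proof}

The two fields in the theorem are the cyclotomic $\Zp$-extensions of $\Q(\mu_{Np})$ and $\Q(\mu_{mp},q^{1/p})$.
So the first question of the introduction has a positive answer for all odd $p$, and the second for all $p\geq7$.

\begin{remark}
The first example with $m=1$ is $\Q(\mu_{11^\infty},43^{1/11})$, where the Galois group has dimension $15$.
For every $p\geq11$, the proof also shows that $\rho^-$ cuts out an extension of $\Q(\mu_{p^\infty})$ itself with group $\Iw$, ramified only above $q$ and with ramification index $p$.
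This answers the tame question of \cite{Ray} for these primes with no hypothesis on the class group.
We have not treated $p=2$, or cyclotomic base fields for $p=3$ and $5$.
The method also does not produce open subgroups of $SL_2(\Zp)$, since it needs matrices of order $p$ which are congruent to the identity.
\end{remark}

\end{document}
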